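# A short proof of the structure theorem for the Roquette category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouc proved that every finite $p$-group splits uniquely, in the Roquette category, into edges of Roquette groups, and he computed the tensor product of two such edges. We prove these results from the definition of the category, using elementary character theory. One identity between the points and lines of an affine plane gives the splitting. Each summand is recognised by a character field and a Frobenius–Schur indicator. The tensor product takes the compositum of the fields and multiplies the indicators. The classification of subgroups on which the original computation rests is then a short corollary.

## 1. Statements and previous work

Fix a prime $p$. The letters $G,H,P,Q,R$ denote finite $p$-groups.

### The category

Let $B(H,G)$ be the Grothendieck group of finite $(H,G)$-bisets, with composition $V\times_HU$, and put $B(G)=B(G,1)$. Identify $B(H,G)$ with $B(H\times G)$ by $(h,g)u=hug^{-1}$.

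A Sylow $p$-subgroup $X$ of $\mathrm{PGL}_3(\mathbb F_p)$ acts on the projective plane over $\mathbb F_p$. Put
$$\delta=[\text{lines}]-[\text{points}]\in B(X),\qquad B_\delta(G)=B(G,X)\circ\delta .$$
Consider the category of finite $p$-groups with $\mathrm{Hom}(G,H)=B(H\times G)/B_\delta(H\times G)$. Composition and direct product are well defined in it, because composing or multiplying with a fixed biset is itself a biset operation on $B(H\times G)$. Its additive idempotent completion is the **Roquette category** $\mathcal R_p$. The objects are finite sums of pairs $(G,\eta)$, with $\eta$ an idempotent endomorphism of $G$. The tensor product is written $\times$.

For $N\trianglelefteq G$, let $j_N$ be the $(G,G)$-biset $G/N$. The **edge** of $G$ is
$$\partial G=(G,f_1),\qquad f_1=\prod_{1\ne N\trianglelefteq G}(1-j_N).$$

A **Roquette group** is a $p$-group whose normal abelian subgroups are all cyclic. By Roquette's classification [9], these are the cyclic groups and, for $p=2$, the quaternion groups of order at least $8$ and the dihedral and semidihedral groups of order at least $16$. We write $e_R$ for the exponent of $R$ and $\phi$ for Euler's function.

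**Theorem A** (Bouc [5]).

1. We have $G\cong\bigoplus_{N\trianglelefteq G}\partial(G/N)$, and $\partial G=0$ if $Z(G)$ is not cyclic. Both $G$ and $\partial G$ are finite direct sums of edges of Roquette groups.

2. Two finite direct sums of edges of Roquette groups are isomorphic if and only if their lists of groups agree up to order and isomorphism. For $p=2$, the groups $1$ and $C_2$ count as the same here.

3. Let $P,Q$ be Roquette groups with $e_P\le e_Q$, and put $q=|Q|$. Then
$$\partial P\times\partial Q\cong\nu\cdot\partial(P\diamond Q),$$
where $P\diamond Q$ and $\nu$ are given by the first applicable row below.

| Case | $P\diamond Q$ | $\nu$ |
|---|---|---|
| $P=1$ or $P\cong C_2$ | $Q$ | $1$ |
| $P\cong Q\cong Q_8$ | $C_2$ | $1$ |
| both dihedral, or both quaternion | $D_q$ | $\phi(e_P)/2$ |
| one dihedral and one quaternion | $Q_q$ | $\phi(e_P)/2$ |
| $Q$ semidihedral, and either $P\cong Q$, or $P$ dihedral or quaternion with $e_P<e_Q$ | $SD_q$ | $\phi(e_P)/2$ |
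| otherwise | $C_{e_Q}$ | $\phi(e_P)e_Pe_Q/(\lvert P\rvert\lvert Q\rvert)$ |

### The formulation by subgroups

Bouc also identifies the summands by means of subgroups. Let $S<G$ be a proper subgroup such that $\overline N_G(S)=N_G(S)/S$ is Roquette, and let $\widehat S/S$ be its central subgroup of order $p$. Call $S$ **genetic** if
$$S^g\cap\widehat S\not\le S\qquad\text{for every }g\notin N_G(S).$$
Two such subgroups $S,T$ are **linked** if $S^g\cap\widehat T\le T$ and $\widehat S^g\cap T\le S^g$ for some $g$, that is, if $S^g\cap\widehat T=\widehat S^g\cap T$ for some $g$. The group $G$ itself is genetic and is linked only to itself. These definitions agree with those of [5], because the centre of $\overline N_G(S)$ is cyclic.

Linkage is an equivalence relation (Lemma 5). A **genetic basis** is a set of representatives of its classes. A subgroup of $P\times Q$ is **centrally diagonal** if it meets $Z(P)\times1$ and $1\times Z(Q)$ trivially. An **axis** of $P$ is a cyclic subgroup of order $e_P$.

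**Theorem B** (Bouc [5]). In parts 2–4, let $P,Q$ be nontrivial Roquette groups with $e_P\le e_Q$.

1. For every genetic basis $\mathcal B$ of $G$,
$$G\cong\bigoplus_{S\in\mathcal B}\partial\overline N_G(S),\qquad \partial G\cong\bigoplus_{S\in\mathcal B,\ S\cap Z(G)=1}\partial\overline N_G(S).$$
The list of groups $\overline N_G(S)$, up to order and isomorphism, is a complete invariant of $G$ in $\mathcal R_p$.
2. The centrally diagonal genetic subgroups $L$ of $P\times Q$ form $\nu$ linkage classes, and each satisfies $\overline N_{P\times Q}(L)\cong P\diamond Q$.
3. If $P\cong Q\cong Q_8$, these subgroups are exactly the graphs of the isomorphisms $P\to Q$. Otherwise they are exactly the groups $\langle(x,y)\rangle$, where $x$ and $y$ have order $e_P$ and lie in axes of $P$ and $Q$.
4. If $P$ or $Q$ is $Q_8$, these subgroups are all linked. Otherwise two of them are linked if and only if they are conjugate.

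### What was known, and what is new

The only previous proof that I know is the one in [5], which has three parts.

- The splitting uses the theory of genetic bases [4], the rationality of the functor $B/B_\delta$, and the stability of rational functors under the Yoneda–Dress construction [3].
- Uniqueness uses the evaluations of certain simple biset functors [2, 4].
- The product formula occupies Section 4 of [5]. A long case analysis classifies the centrally diagonal genetic subgroups, computes their normalisers, and decides which are linked.

The later note [6] computes multiplicities for odd $p$ from a Galois action on class functions, but assumes the splitting.

The contribution of this paper is a shorter and more elementary proof. The splitting comes directly from $\delta$ through one biset identity (Lemma 3). The product formula is a calculation with two cyclotomic subfields and two indicators. Uniqueness follows from the Galois module of virtual characters. Genetic subgroups play no part in the proof of Theorem A, and Theorem B is deduced afterwards.

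Several ideas are borrowed. Reduction along a normal subgroup $C_p\times C_p$ goes back to Roquette [9]; see also Hambleton–Taylor–Williams [7]. Its use with $\delta$, and the geometric view of $\delta$, are due to Bouc [3]. Recognising the Roquette group of a character by its field and indicator is part of Barker's theory of genotypes [1]. Lemmas 1, 2 and 5 are known [1, 4], and we include their short proofs.

No result of [1–7] is assumed. We use Roquette's classification, the Krull–Schmidt theorem, and textbook facts on finite groups and their characters [8]. The identification of additive functors on $\mathcal R_p$ with rational $p$-biset functors is an earlier theorem [3], which [5] quotes. We neither use nor reprove it.

## 2. Idempotents and types

We use the following observation. If $u:H\to G$ and $v:G\to H$ are such that $uv$ and $vu$ are idempotent, then $(G,uv)\cong(H,vu)$.

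For normal subgroups $M,N$ we have $j_Mj_N=j_{MN}$. Expand $1=\prod_{M\trianglelefteq G}\bigl(j_M+(1-j_M)\bigr)$. A term vanishes unless the subgroups $M$ contributing $j_M$ are exactly those contained in their product. The remaining terms
$$f_N=j_N\prod_{M\not\le N}(1-j_M)$$
are orthogonal idempotents with sum $1$, and
$$j_M=\sum_{N\ge M}f_N. \tag{1}$$
By Möbius inversion, these are the idempotents used in [5].

Inflation and deflation for $G/N$ satisfy $\mathrm{Def}\,\mathrm{Inf}=1$ and $\mathrm{Inf}\,j_{M/N}\,\mathrm{Def}=j_M$ for $M\ge N$. Hence $\mathrm{Inf}\,f_1^{G/N}\,\mathrm{Def}=f_N$, which gives
$$(G,f_N)\cong\partial(G/N),\qquad G\cong\bigoplus_{N\trianglelefteq G}\partial(G/N). \tag{2}$$
If $G$ has a unique central subgroup $Z$ of order $p$, then every nontrivial normal subgroup contains $Z$. In that case $f_1=1-j_Z$.

The **type** of an irreducible complex character $\chi$ is the pair $(\mathbb Q(\chi),\varepsilon(\chi))$, where $\varepsilon(\chi)=|G|^{-1}\sum_g\chi(g^2)$ is the Frobenius–Schur indicator. The indicator is $0$ when $\chi$ is not real. Otherwise it is $1$ or $-1$, according as the representation preserves a nondegenerate symmetric or alternating form. Inflation and Galois conjugation preserve types.

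**Lemma 1.** Let $H\le G$. If induction maps a Galois-stable subset of $\mathrm{Irr}(H)$ injectively into $\mathrm{Irr}(G)$, then it preserves types on that subset.

*Proof.* Induction commutes with the Galois action. By injectivity, $\theta$ and $\mathrm{Ind}\,\theta$ have the same Galois stabiliser, and hence the same field. An invariant symmetric or alternating form on a module gives one of the same kind on the induced module, namely the orthogonal sum of its translates. ∎

**Lemma 2.** Let $R\ne1$ be a Roquette group of exponent $e$, and let $\zeta$ be a primitive $e$-th root of unity. The faithful irreducible characters of $R$ form one Galois orbit and have degree $d_R=|R|/e$. Their type $(K_R,\varepsilon_R)$ is given below, where $K_R$ is the subfield of $\mathbb Q(\zeta)$ fixed by $U_R\le(\mathbb Z/e)^\times$. This type determines $R$ among nontrivial Roquette $p$-groups.

| $R$ | $U_R$ | $K_R$ | $\varepsilon_R$ |
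|---|---|---|---|
| $C_2$ | $\{1\}$ | $\mathbb Q$ | $1$ |
| $C_e$, $e>2$ | $\{1\}$ | $\mathbb Q(\zeta)$ | $0$ |
| $D_{2e}$, $e\ge8$ | $\{1,-1\}$ | $\mathbb Q(\zeta+\zeta^{-1})$ | $1$ |
| $Q_{2e}$, $e\ge4$ | $\{1,-1\}$ | $\mathbb Q(\zeta+\zeta^{-1})$ | $-1$ |
| $SD_{2e}$, $e\ge8$ | $\{1,e/2-1\}$ | $\mathbb Q(\zeta-\zeta^{-1})$ | $0$ |

*Proof.* The cyclic case is clear. Otherwise write $U_R=\{1,t\}$. Then
$$R=\langle a,b\rangle,\qquad |a|=e,\qquad a^b=a^t,\qquad b^2\in\langle a^{e/2}\rangle. \tag{3}$$
An irreducible character is faithful exactly when $a^{e/2}$ acts nontrivially, that is, when it lies over a faithful character $\lambda$ of $\langle a\rangle$. Since $\lambda^t\ne\lambda$, the faithful irreducible characters are the $\mathrm{Ind}\,\lambda$, indexed by the pairs $\{\lambda,\lambda^t\}$. This gives the orbit, the degree and the field.

The dihedral representations are real. The quaternion representations lie in $\mathrm{SL}_2(\mathbb C)$, so they preserve an alternating form. The semidihedral field is not real.

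Within a row, the degree $[K_R:\mathbb Q]=\phi(e)/d_R$ determines $e$. The two rows with indicator $1$ are distinguished by whether $K_R=\mathbb Q$. For $p=2$, the two rows with indicator $0$ are distinguished by whether $\sqrt{-1}\in K_R$. ∎

## 3. The splitting

Suppose a $p$-group $T$ acts by affine maps on a plane over $\mathbb F_p$. It acts on the projective completion through a conjugate of $X$, so we can pull back $\delta$ to $T$. The completion adds one point for each direction, and one fixed line. Therefore
$$[\text{points}]+[\text{directions}]\equiv[\text{lines}]+[\mathrm{pt}]\pmod{B_\delta(T)}. \tag{4}$$

**Lemma 3.** Let $Z<E$ be normal subgroups of $G$, with $|Z|=p$ and $E\cong C_p\times C_p$. Let $\mathcal I$ be the set of the $p$ complements of $Z$ in $E$. Consider the $(G,G)$-bisets
$$\mathcal L=\{gJ: g\in G,\ J\in\mathcal I\},\qquad \mathcal D=G/E\times\mathcal I,$$
with actions $x(gJ)y=xgyJ^y$ and $x(gE,J)y=(xgyE,J^y)$. Then, in $\mathcal R_p$,
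$$1-j_Z=\mathcal L-\mathcal D .$$

*Proof.* The bisets $G$, $\ \mathcal D\sqcup G/E$, $\ \mathcal L\sqcup G/Z$ and $G/E$ all map naturally to the transitive $(G\times G)$-set $G/E$. So each is induced from its fibre over $E$, which is a set for the stabiliser $T=\{(x,y):xE=yE\}$.

The group $T$ acts affinely on the plane $E$, by $w\mapsto xwy^{-1}=(xy^{-1})(ywy^{-1})$. The four fibres are, in order, its points, its directions, its lines, and a single point. Induce (4) to $G\times G$ and cancel $G/E$. ∎

**Proposition 4.** Every nontrivial $\chi\in\mathrm{Irr}(G)$ has the type of a unique nontrivial Roquette group $R_\chi$. Put $R_\chi=1$ for the trivial character. Then
$$\partial G\cong\bigoplus_\chi\partial R_\chi,$$
where $\chi$ runs over the faithful irreducible characters of $G$ up to Galois conjugacy.

*Proof.* Uniqueness of $R_\chi$ is in Lemma 2. We use induction on $|G|$, which provides $R_\chi$ for every unfaithful $\chi$. The trivial group is clear, and Lemma 2 settles the other Roquette groups.

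Suppose $Z(G)$ is not cyclic. Then $G$ has no faithful irreducible character. Lemma 3, applied to a central $E$, reads
$$1-j_Z=\sum_{J\in\mathcal I}(j_J-j_E).$$
Multiplying by $f_1$ gives $f_1=0$, so $\partial G=0$.

Now suppose that $Z(G)$ is cyclic and $G$ is not Roquette. A noncyclic normal abelian subgroup contains a subgroup $E\cong C_p\times C_p$ normal in $G$. This $E$ is not central, and it contains the central subgroup $Z$ of order $p$. Put $H=C_G(E)$ and fix $I\in\mathcal I$.

The quotient $G/H$ is a nontrivial $p$-subgroup of $\mathrm{GL}_2(\mathbb F_p)$, so it has order $p$. An element of $G$ normalising $I$ centralises $I$ and $Z$, so $N_G(I)=H$. Thus $G/H$ permutes $\mathcal I$ regularly.

*The objects.* The biset maps
$$G\times_H(H/I)\times_HG\to\mathcal L,\qquad (x,hI,y)\mapsto xhyI^y,$$
$$G\times_H(H/E)\times_HG\to\mathcal D,\qquad (x,hE,y)\mapsto(xhyE,I^y)$$
are surjective. They are bijective, since source and target have $|G|$ elements in the first case and $|G|/p$ in the second. With $\eta=j_I-j_E\in\mathrm{End}(H)$, Lemma 3 therefore says
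$$f_1^G=1-j_Z=\mathrm{Ind}_H^G\;\eta\;\mathrm{Res}^G_H .$$

In the other direction, $\mathrm{Res}\,\mathrm{Ind}=\sum_{gH\in G/H}c_g$, where $c_g$ is the $(H,H)$-biset $gH$. We have $c_g\eta=(j_J-j_E)c_g$ with $J=gIg^{-1}$. If $g\notin H$, then $IJ=E$, so $\eta(j_J-j_E)=0$. Hence $\eta\,\mathrm{Res}\,\mathrm{Ind}\,\eta=\eta$.

Take $u=\mathrm{Ind}\,\eta$ and $v=\eta\,\mathrm{Res}$, and apply (1) and (2):
$$\partial G\cong(H,\eta)\cong\bigoplus_{N\trianglelefteq H,\ N\cap E=I}\partial(H/N).$$
By induction, $\partial G$ is the sum of the $\partial R_\theta$ over the Galois orbits in
$$\Theta=\{\theta\in\mathrm{Irr}(H):\ker\theta\cap E=I\}.$$

*The characters.* An irreducible character of $G$ is faithful exactly when $Z$ acts nontrivially, that is, when it lies over a character of $E$ with kernel in $\mathcal I$. Each $G$-orbit of such characters of $E$ has exactly one member with kernel $I$, and its stabiliser is $H$. Since $E$ is central in $H$, the irreducible characters of $H$ over these members are those in $\Theta$.

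By the Clifford correspondence [8, Theorem 6.11], induction is thus a bijection from $\Theta$ to the faithful irreducible characters of $G$. It commutes with the Galois action, and it preserves types by Lemma 1. Hence $R_{\mathrm{Ind}\,\theta}=R_\theta$, which completes the induction. ∎

Together with (2), this proves **Theorem A(1)**. It also shows that, for any set $\mathcal N$ of normal subgroups of $G$,
$$\Bigl(G,\sum_{N\in\mathcal N}f_N\Bigr)\cong\bigoplus_{\ker\chi\in\mathcal N}\partial R_\chi, \tag{5}$$
where $\chi\in\mathrm{Irr}(G)$ is taken up to Galois conjugacy.

## 4. The tensor product

We prove **Theorem A(3)**. The case $P=1$ is clear. Otherwise let $Z_P,Z_Q$ be the central subgroups of order $p$ of $P,Q$, viewed inside $P\times Q$. The idempotent defining $\partial P\times\partial Q$ is $(1-j_{Z_P})(1-j_{Z_Q})$. By (1), it is the sum of the $f_N$ for which $N$ contains neither $Z_P$ nor $Z_Q$.

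The characters occurring in (5) are therefore the external products $\chi\times\psi$ with $\chi$ and $\psi$ faithful. There are $[K_P:\mathbb Q][K_Q:\mathbb Q]$ of them. Each has field $K_PK_Q$ and indicator $\varepsilon_P\varepsilon_Q$, and each Galois orbit has length $[K_PK_Q:\mathbb Q]$. Thus $\partial P\times\partial Q\cong\nu\cdot\partial R$, where $R\neq1$ and
$$\boxed{\;K_R=K_PK_Q,\qquad \varepsilon_R=\varepsilon_P\varepsilon_Q,\qquad \nu=\frac{[K_P:\mathbb Q][K_Q:\mathbb Q]}{[K_PK_Q:\mathbb Q]}=[K_P\cap K_Q:\mathbb Q].\;} \tag{6}$$

It remains to read off the table. If $P=C_2$, then $R=Q$ and $\nu=1$. Let $e_P>2$. The field $K_PK_Q$ is the subfield of $\mathbb Q(\zeta_{e_Q})$ fixed by
$$U=\{t\in U_Q:\ t\bmod e_P\in U_P\}.$$
A nontrivial element of $U_Q$ reduces to $-1$ modulo $e_P$, unless $Q$ is semidihedral and $e_P=e_Q$. So $U\ne1$ exactly in rows two to five of the table.

In those rows $K_P\subseteq K_Q$, so $\nu=[K_P:\mathbb Q]=\phi(e_P)/2$. Lemma 2 identifies the type $(K_Q,\varepsilon_P\varepsilon_Q)$ as that of the group listed. For instance, $P=Q=Q_8$ gives $(\mathbb Q,1)$, the type of $C_2$.

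If $U=1$, then $K_R=\mathbb Q(\zeta_{e_Q})$. Hence $R=C_{e_Q}$ and $\nu=\phi(e_P)/(d_Pd_Q)$, which is the last row. ∎

## 5. Uniqueness

We prove **Theorem A(2)**. Give the trivial group the type $(\mathbb Q,1)$. By Lemma 2, the only coincidence of types is between $1$ and $C_2$.

First we check that $\partial C_2\cong\partial 1$ when $p=2$. Apply (4) to $T=C_2\times C_2$ acting on itself by translation. With $\Delta$ the diagonal, this gives
$$T/\Delta-\mathrm{pt}\equiv T-T/(C_2\times1)-T/(1\times C_2)+\mathrm{pt}.$$
In $B(C_2,C_2)$, the left side is $f_1$. The right side is $uv$, where $u\in B(C_2,1)$ and $v\in B(1,C_2)$ are both $[C_2]-[\mathrm{pt}]$. Since $vu=2-1-1+1=1$, the isomorphism follows.

Conversely, we must recover the list of types from the object $Y=\bigoplus_i\partial R_i$. Let $\mathrm{Ch}(G)$ be the group of virtual characters of $G$. An $(H,G)$-biset $W$ acts by $V\mapsto\mathbb CW\otimes_{\mathbb CG}V$, that is, by
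$$(W\chi)(h)=\frac1{|G|}\sum_{g\in G}\#\{w\in W:hw=wg\}\,\chi(g).$$
This action commutes with the Galois action, and it depends only on the permutation character of $W$.

The permutation character of $\delta$ is zero, because the incidence matrix of a finite projective plane is invertible over $\mathbb Q$. Passing to permutation modules commutes with biset operations, so the same holds for every element of $B_\delta$. Hence $\mathrm{Ch}$ is an additive functor from $\mathcal R_p$ to Galois modules.

The idempotent $j_N$ fixes an irreducible character whose kernel contains $N$, and kills the others. So $\mathrm{Ch}(\partial R_i)=\mathbb Z[\Omega_i]$, where $\Omega_i$ is the orbit of faithful irreducible characters of $R_i$. For a sufficiently large power $n$ of $p$, each $\Omega_i$ is a transitive set for $\Gamma=\mathrm{Gal}(\mathbb Q(\zeta_n)/\mathbb Q)$, and its point stabiliser has fixed field $K_{R_i}$.

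*If $p$ is odd*, then $\Gamma$ is cyclic. The character of $\mathrm{Ch}(Y)$ therefore gives the number of fixed points of every subgroup of $\Gamma$ on $\bigsqcup_i\Omega_i$. These numbers determine the $\Gamma$-set, hence the fields $K_{R_i}$, hence the cyclic groups $R_i$.

*If $p=2$*, then $\Gamma$ is an abelian $2$-group. The module $\mathbb F_2[\Omega_i]$ is indecomposable, since its fixed space has dimension one and every nonzero summand has a nonzero fixed vector. The kernel of the action on it determines $K_{R_i}$. By Krull–Schmidt, $\mathrm{Ch}(Y)/2$ determines the list of fields.

To recover the indicators, divide the real-valued virtual characters by the characters of virtual real representations. Both groups are stable under bisets and the Galois action, so the quotient is again an additive functor to Galois modules. By the Frobenius–Schur theorem, its value at $G$ is the $\mathbb F_2$-space with basis the irreducible characters of indicator $-1$. Its value at $Y$ is thus
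$$\bigoplus_{\varepsilon_{R_i}=-1}\mathbb F_2[\Omega_i].$$
By Krull–Schmidt again, this determines the sublist of fields with indicator $-1$. Each remaining indicator is $1$ or $0$, according as the field is real or not. ∎

This completes the proof of Theorem A. With (5), it also shows that two $p$-groups are isomorphic in $\mathcal R_p$ exactly when some Galois-equivariant bijection between their irreducible characters preserves indicators.

## 6. Genetic subgroups

For a genetic subgroup $S$ of $G$, let $O_S$ be the set of characters obtained by inflating the faithful irreducible characters of $\overline N_G(S)$ to $N_G(S)$ and inducing to $G$. The next lemma is the form for complex characters of [4, Theorem 9.6.1].

**Lemma 5.** The set $O_S$ is a Galois orbit in $\mathrm{Irr}(G)$. Each $\chi\in O_S$ has $R_\chi\cong\overline N_G(S)$ and $\ker\chi=\bigcap_gS^g$. Every Galois orbit arises in this way, and $O_S=O_T$ if and only if $S$ and $T$ are linked.

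*Proof.* The subgroup $G$ gives the trivial character, so we consider proper subgroups and nontrivial characters.

Let $\theta,\theta'$ be faithful irreducible characters of $\overline N_G(S)$, inflated to $N=N_G(S)$. For $g\notin N$, choose $y\in(S^g\cap\widehat S)\setminus S$. It acts trivially in $\theta^g$ and as a scalar other than $1$ in $\theta'$. So these characters have no common constituent on $N^g\cap N$. Mackey's formula gives $\langle\mathrm{Ind}\,\theta,\mathrm{Ind}\,\theta'\rangle=\langle\theta,\theta'\rangle$. Lemmas 1 and 2, with the formula for the kernel of an induced character, now give the first two assertions.

The set $O_S$ consists of the constituents of the characters $\mathrm{Ind}_{\widehat S}^G\lambda$, where $\lambda$ runs over the nontrivial linear characters of $\widehat S/S$. By Mackey's formula, $O_S=O_T$ exactly when, for some $g$, some $\lambda^g$ agrees on $\widehat S^g\cap\widehat T$ with a nontrivial linear character of $\widehat T/T$. The two restrictions have order dividing $p$, and their kernels are $S^g\cap\widehat T$ and $\widehat S^g\cap T$. They can be chosen to agree exactly when these kernels are equal. This is the definition of linkage.

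Finally, we find $S$ with $\chi\in O_S$ by induction on $|G|$. If $\chi$ is not faithful, pull back a genetic subgroup from $G/\ker\chi$. If $\chi$ is faithful and $G$ is Roquette, take $S=1$.

Otherwise $\chi=\mathrm{Ind}_H^G\theta$ with $\theta\in\Theta$, as in Proposition 4. Choose a genetic subgroup $S$ of $H$ for $\theta$. Since $E$ is central in $H$, we have $S\cap E=\ker\theta\cap E=I$. Thus $N_G(S)\le N_G(I)=H$ and $\widehat S=SE$. For $g\notin H$, the group $I^g$ lies in $S^g\cap\widehat S$ but not in $S$. So $S$ is genetic in $G$, and $\chi\in O_S$. ∎

**Proof of Theorem B.**

(1) The decompositions follow from (5) and Lemma 5, because $\bigcap_gS^g=1$ exactly when $S\cap Z(G)=1$. The list contains the trivial group exactly once, so it is a complete invariant by Theorem A(2).

(2) Put $G=P\times Q$ and $R=P\diamond Q$. A genetic subgroup $L$ is centrally diagonal exactly when the kernel of the characters in $O_L$ contains neither $Z_P$ nor $Z_Q$. These characters form the $\nu$ orbits found in Section 4. Apply Lemma 5.

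(3) Let $L$ be centrally diagonal and genetic. Comparing character degrees gives
$$|G:N_G(L)|=d_Pd_Q/d_R,\qquad\text{and hence}\qquad |L|=e_Pe_Q/e_R. \tag{7}$$
So $|L|=8$ if $P\cong Q\cong Q_8$. In every other case $e_R=e_Q$, and $|L|=e_P$.

We claim that the projection of $L$ to $P$ lies in an axis unless $P\cong Q_8$. We may assume that $P$ is not cyclic, so it has the form (3) with $e\ge8$. View $A=\langle a\rangle$ as a subgroup of $G$. Since $L\cap A=1$, we have $|\widehat L\cap A|\le2$.

For $l\in L$, the element $l^{-1}l^a$ is $1$ if the first coordinate of $l$ lies in $A$. Otherwise it is $a^{1-t}$, of order $e/2\ge4$. So $l^a\in\widehat L$ forces $l^a=l$. Hence $L^a\cap\widehat L\le L$, and $a$ normalises $L$ because $L$ is genetic. Now $l^a\in\widehat L$, and so $l^a=l$, for every $l\in L$. This proves the claim. The same argument applies to $Q$.

Every nontrivial subgroup of an axis, or of $Q_8$, contains the central subgroup of order $p$. Therefore $L$ meets both factors trivially, and both projections are injective on $L$. If both factors are $Q_8$, then $L$ has order $8$ and is the graph of an isomorphism. Otherwise $L$ is cyclic of order $e_P$. Its projections then lie in axes, since every cyclic subgroup of $Q_8$ does.

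Conversely, $\mathrm{Aut}(P)\times\mathrm{Aut}(Q)$ permutes the listed subgroups transitively. For graphs this is clear. In the other case, note that the axis is unique except in $Q_8$, whose automorphisms permute its three axes transitively. Moreover, every automorphism $a\mapsto a^k$ of an axis extends to the group, by fixing $b$ in (3). Since $\nu\ge1$, one of the listed subgroups is centrally diagonal and genetic. Hence all of them are.

(4) If one factor is $Q_8$, its field is $\mathbb Q$, and (6) gives $\nu=1$. Otherwise the axes are unique, so part 3 lists $\phi(e_P)$ subgroups. By (7), they form $\phi(e_P)d_R/(d_Pd_Q)$ conjugacy classes. This number equals $\nu$ by (6), because $e_R=e_Q$. Conjugate subgroups are linked, so the two equivalence relations coincide. ∎
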